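\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{The exact dimension in the factorization theorem for representations of K\"ahler groups, and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Katzarkov, an unbounded Zariski dense representation of a projective fundamental group in a simple group $G$ factors through a variety of dimension at most the rank of $G$. For nonrigid representations in characteristic zero we compute the smallest possible dimension. It is given by cup products, and is therefore a homotopy invariant. We also show that the rank bound is attained in every rank by projective varieties, and for every split simple group by quasiprojective ones.
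\end{abstract}

\section{Introduction}

Simpson \cite{Si91} proved that a nonrigid Zariski dense representation of the fundamental group of a smooth projective variety in $PSL(2,\C)$ comes from an orbicurve. Using the harmonic maps to buildings of Gromov and Schoen \cite{GS}, Katzarkov extended this to groups of higher rank. Below, $K$ is a complete discretely valued field of characteristic zero, and $G$ is an absolutely simple adjoint group over $K$ with Lie algebra $\g$.

\begin{theo}[{\cite[Theorem 1.2]{Ka}}]\label{kat}
Let $X$ be smooth and projective, and let $\rho:\pi_1(X)\to G(K)$ be Zariski dense and unbounded. After a blow up and a finite \'etale covering, $\rho$ is pulled back from a smooth projective variety $Y$ with $1\le\dim Y\le {\rm rank}_KG$.
\end{theo}

Zuo \cite{Zu} treated nonrigid complex representations, and Jost and Zuo \cite{JZ} the quasiprojective case. These results raise two questions. What is the actual dimension of $Y$? Can the rank be replaced by a smaller number?

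Let $X$ be a compact connected K\"ahler manifold. A {\it factorization} of $\rho$ is a holomorphic map $h:X'\to Y$ of compact K\"ahler manifolds, where $X'$ is a modification of a finite \'etale covering of $X$, such that $\rho|_{\pi_1(X')}$ factors through $\pi_1(Y)$. Let $d(\rho)$ be the least dimension of such a $Y$.

Let $\g_\rho$ be the adjoint local system and $\kappa$ the negative of the Killing form. Cup product followed by $\kappa$ gives a pairing
\[ \langle\ ,\ \rangle:H^1(X,\g_\rho)\times H^1(X,\g_\rho)\longrightarrow H^2(X,K). \]
Let $T(\rho)$ be the span of its values. For a subspace $T\subset H^2$, write $T^l\subset H^{2l}$ for the span of the products of $l$ elements of $T$. Put
\[ \nu(\rho)=\max\{\,l : T(\rho)^l\ne0\,\}. \]
This number does not involve the complex structure of $X$. We call $\rho$ {\it nonrigid} if it is not an isolated point of the character variety over $\bar K$. Here is the main theorem.

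\begin{theo}\label{main}
Let $X$ be a compact K\"ahler manifold and $\rho:\pi_1(X)\to G(K)$ a Zariski dense unbounded representation. If the residue characteristic of $K$ is positive, assume that $\rho$ is nonrigid. Then:
\begin{enumerate}
\item[1)] $d(\rho)=\nu(\rho)$;
\item[2)] if $h:X'\to Y$ is a factorization with $\dim Y=\nu(\rho)$, then the pullback of $T(\rho)^{\nu(\rho)}$ to $X'$ is the line spanned by the class of a general fiber of $h$.
\end{enumerate}
\end{theo}

When $X$ is projective, so is such a $Y$, being a K\"ahler manifold dominated by a projective one. The following consequences are proved in Section 5.

\medskip\noindent
{\bf Corollary 5.1} {\it The number $d(\rho)$ is invariant under homotopy equivalences of compact K\"ahler manifolds, hence under K\"ahler deformations. It does not decrease under pullback by a continuous map of nonzero degree.}

\medskip\noindent
{\bf Corollary 5.2} {\it The map $H^{2l}(\pi_1(X),\Q)\to H^{2l}(X,\Q)$ is nonzero for $l\le d(\rho)$. Thus $d(\rho)$ is at most half the rational cohomological dimension of $\pi_1(X)$.}

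\medskip
For the second question we prove two theorems.

\medskip\noindent
{\bf Theorem 6.1} {\it For every split $G$ of rank $r$ there are a smooth affine variety $X$ of dimension $r$ and a Zariski dense representation $\pi_1(X)\to G(K)$ which is unbounded on every curve in $X$.}

\medskip\noindent
{\bf Theorem 7.1} {\it For every $k\ge2$ there are a smooth projective variety $X$, a group $G$ of rank at most $k$ over $K=\R((t))$, and a Zariski dense unbounded $\rho:\pi_1(X)\to G(K)$ with $d(\rho)=k$.}

\medskip
The models for Theorem \ref{main} are the theorem of Siu and Beauville on irrational pencils and Catanese's topological description of the Albanese dimension \cite{Cat}. The behavior of Shafarevich varieties under deformation is a question of Koll\'ar \cite{Ko}. It is studied for groups of rank one and two in \cite[\S8]{Ka}. Deng, Mese and Wang \cite{DMW} proved that the existence of a big complex local system forces the fundamental group to stay big under small deformations. For our representations, Corollary 5.1 gives constancy of the dimension, whatever its value. The case $l=1$ of Corollary 5.2 is due to Reznikov \cite[Proposition 9.1]{Re}. Eyssidieux \cite{Ey}, and Bakker, Brunebarbe and Tsimerman \cite{BBT} in the open case, proved algebraic integrability of the foliation given by the spectral forms of an absolutely constructible set of representations. Those forms depend on the complex structure.

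Our proof rests on a rational subspace of $H^2(X,\C)$ attached to each component of the character variety. Its rationality takes the place of the Lefschetz theorem for one-forms in \cite{Ka}. We use two known ideas: the quaternionic structure of Hitchin and Fujiki \cite{Fu}, and the origin of Goldman's symplectic form \cite{Go} in $K_2$, familiar for surfaces from \cite{FG}. The inequality of Theorem \ref{kat} is not used.

Section 2 collects facts on harmonic bundles. Section 3 constructs the rational subspace, and Section 4 proves the main theorem. Section 5 contains the applications, and Sections 6 and 7 the examples.

\section{Harmonic bundles: basic facts}

In Sections 2--4, $X$ has dimension $n$ and K\"ahler form $\omega$, $\Gamma=\pi_1(X)$, and $G$ is a complex simple adjoint group. For a Zariski dense $\rho:\Gamma\to G$ we use the following results.

\begin{enumerate}
\item[(F1)] (\cite{Co}, \cite[\S\S1--2]{Si92}.) The flat $G$-bundle has a pluriharmonic reduction to a maximal compact subgroup. The flat connection on $\g_\rho$ splits as $D=D'+D''$, with $D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$, where $\bar\partial\theta=0$ and $[\theta,\theta]=0$. The K\"ahler identities $(D')^*=i[\Lambda,D'']$ and $(D'')^*=-i[\Lambda,D']$ hold. So $D,D',D''$ have proportional Laplacians, and the same harmonic forms represent the cohomology of $D$ and of $D''$. The splitting is compatible with holomorphic pullback.

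\item[(F2)] (\cite{GM}, \cite[Corollary 2.4]{Si92}.) The germ of $\Hom(\Gamma,G)$ at $\rho$ is isomorphic to the germ at $0$ of the cone of cocycles $u\in Z^1(\Gamma,\g_\rho)$ with $[u,u]=0$ in $H^2(X,\g_\rho)$.

\item[(F3)] (\cite[Lemma 2.7]{Si92}.) On a fixed compact K\"ahler manifold, the harmonic bundles of given rank with nilpotent Higgs field have uniformly bounded $|\theta|$. Since $\theta+\theta^*$ is the differential of the harmonic map, the trace of their monodromy along a fixed loop is uniformly bounded.

\item[(F4)] (\cite[Proposition 8.2]{AB}.) For any finitely generated group, the Zariski dense representations in $G$ form a Zariski open set.
\end{enumerate}

By an {\it alteration} we mean a generically finite surjective holomorphic map $S\to X$ from a compact connected K\"ahler manifold. The image of $\pi_1(S)$ then has finite index in $\Gamma$. Any two alterations are dominated by a third. On a resolved Galois closure of the spectral covering of $\theta$, which is an alteration, the eigenvalues of ${\rm ad}\,\theta$ become holomorphic one-forms. We call them the {\it spectral forms}.

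The reduction in (F1) gives a bundle of compact real forms of $\g$, on which $\kappa$ is positive definite. It thus gives a conjugation on $\g_\rho$-valued forms. For a form $\xi$ of type $(p,q)$, scalar or $\g_\rho$-valued, put $j\xi=i^{q-p}\bar\xi$.

\begin{lemma}\label{j}
The antilinear operator $j$ commutes with brackets, with $\kappa$, and with harmonic projection. Suppose a one-form $\eta$ has components $a_m+\bar b_m$ in a real orthonormal frame, with $a_m,b_m$ of type $(1,0)$. Then
\begin{equation}\label{pos}
{\rm Re}\,\kappa(j\eta\wedge\eta)=i\sum_m\,(a_m\wedge\bar a_m+b_m\wedge\bar b_m).
\end{equation}
Moreover $\int_X\kappa(j\xi\wedge\eta)\wedge\omega^{n-1}$ is a positive multiple of the $L^2$ product of one-forms.
\end{lemma}

\pf Compatibility with brackets and $\kappa$ is clear. Conjugation preserves $\partial+\bar\partial$ and changes the sign of $\theta+\theta^*$. Hence $jDj^{-1}=i(D'-D'')$, which by (F1) has the same Laplacian as $D$. Since $j$ is an isometry, it commutes with this Laplacian. The scalar case is the same. The remaining assertions follow from
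\[ j(a+\bar b)\wedge(a+\bar b)=i(a\wedge\bar a+b\wedge\bar b)+i(b\wedge a+\bar b\wedge\bar a), \]
where the last term is purely imaginary and is killed by $\omega^{n-1}$. \eop

\begin{lemma}\label{restr}
Let $f:Z\to X$ be a holomorphic map from a compact K\"ahler manifold, and $\eta$ a harmonic $\g_\rho$-valued one-form. If the class of $f^*\eta$ is zero, then $f^*\eta=0$.
\end{lemma}

\pf The form $f^*\eta$ is killed by $D'$, $D''$ and $\Lambda$. By the K\"ahler identities it is harmonic. \eop

\section{A rationality theorem}

Let $R$ be an irreducible component of $\Hom(\Gamma,G)_{\rm red}$ which contains a Zariski dense representation and satisfies $\dim R>\dim G$. Let $R^0\subset R$ consist of the Zariski dense representations which are smooth points of $\Hom(\Gamma,G)_{\rm red}$. By (F4) it is a dense Zariski open subset of $R$, so it is connected.

For $\rho\in R^0$ let $W_\rho\subset H^1(X,\g_\rho)$ be the quotient of the tangent space of $R$ by the coboundaries. These spaces form a nonzero holomorphic vector bundle on $R^0$. We identify their elements with harmonic forms.

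\begin{lemma}\label{W}
For $\rho\in R^0$, the space $W_\rho$ is stable under $j$ and contains the harmonic projection of $\theta$.
\end{lemma}

\pf The reduced cone in (F2) is smooth at its vertex, so it is a linear space of dimension $\dim R$. It contains the tangent space of $R$, because tangent vectors to arcs are unobstructed. Hence
\[ W_\rho=\{\eta : \mbox{the harmonic projection of }[\eta,\eta]\mbox{ is zero}\}. \]
This set is stable under $j$ by Lemma \ref{j}. The form $\theta$ is $D''$-closed, so its harmonic projection is $\eta=\theta+D''s$ for some section $s$. Since $[\theta,\theta]=0$, the form $[\eta,\eta]$ is $D''$-exact. \eop

\begin{theo}\label{rat}
The span $T\subset H^2(X,\C)$ of $\langle W_\rho,W_\rho\rangle$ does not depend on $\rho\in R^0$. It is defined over $\Q$, and $T\subset T(\rho)$ for every Zariski dense $\rho\in R$.
\end{theo}

\pf {\it Step 1. Constancy.} By Lemmas \ref{j} and \ref{W}, the bilinear form
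\[ \Omega(\xi,\eta)=\int_X\langle\xi,\eta\rangle\,\omega^{n-1} \]
is nondegenerate on $W_\rho$. Choose a basis $e_a$ of $W_\rho$, define $e^a$ by $\Omega(e^a,e_b)=\delta_{ab}$, and put
\[ \Theta(\rho)=\sum_{a,b}\langle e_a,e_b\rangle\otimes\langle e^a,e^b\rangle\ \in\ H^2(X,\C)\otimes H^2(X,\C). \]
This tensor is independent of the basis and holomorphic in $\rho$.

Now take the basis orthonormal for the Hermitian product $\Omega(j\xi,\eta)$. Then $e^a=je_a$, and
\begin{equation}\label{herm}
\Theta(\rho)=\sum_{a,b}\langle e_a,e_b\rangle\otimes j\langle e_a,e_b\rangle .
\end{equation}
Here $j$ is an antilinear involution of $H^2(X,\C)$ which does not depend on $\rho$. So $\Theta$ takes values in the fixed set of the antilinear involution $x\otimes y\mapsto jy\otimes jx$. A holomorphic map with this property is constant.

By (\ref{herm}), $\Theta$ is a positive semidefinite Hermitian tensor. Its contractions with linear forms in the second factor are therefore exactly the span of the $\langle e_a,e_b\rangle$. Thus this span is constant.

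\medskip
{\it Step 2. Specialization.} Let $\rho\in R$ be Zariski dense, and choose $\rho_m\in R^0$ tending to $\rho$. Realize them by flat connections $D_m\to D$ on one smooth bundle. The linearization of the harmonic metric equation at $\rho$ is a self-adjoint elliptic operator whose kernel consists of flat sections of $\g_\rho$, so it is invertible. By the implicit function theorem, the harmonic metrics of the $D_m$ converge smoothly to that of $D$.

The forms $e_a$ and $e^a=je_a$ for $\rho_m$ are harmonic and of fixed $L^2$ norm. By elliptic estimates, a subsequence converges smoothly to $D$-closed forms. Therefore $\Theta\in T(\rho)\otimes T(\rho)$, and so $T\subset T(\rho)$.

\medskip
{\it Step 3. Rationality.} Let $F=\C(R)$. For $g\in SL(N,F)$ put $c(g)=dg\,g^{-1}$, a matrix with entries in $\Omega^1_{F/\C}$. This is a one-cocycle, and its cup square
\[ w(g,g')=\tr\big(c(g)\wedge g\,c(g')\,g^{-1}\big) \]
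is a two-cocycle with values in $\Omega^2_{F/\C}$. It is compatible with increasing $N$, so it defines a homomorphism
\[ w:H_2(SL(F),\Z)=K_2(F)\longrightarrow\Omega^2_{F/\C}. \]
The group $K_2(F)$ is generated by the symbols $\{a,b\}$. Up to sign, such a symbol is the class of the cycle $[A|B]-[B|A]$, where $A={\rm diag}(a,a^{-1},1)$ and $B={\rm diag}(b,1,b^{-1})$; see \cite[\S\S5, 8, 9]{Mi}. On this cycle $w$ takes the value $2\,d\log a\wedge d\log b$.

Apply this to the universal representation $\Gamma\to G(F)\to SL(\g\otimes F)$. Every $\gamma\in H_2(X,\Z)$ gives a two-form $w_\gamma$ on $R^0$ which is an integral combination of forms $d\log a\wedge d\log b$. Evaluating $c$ on a tangent vector of $R^0$ gives the corresponding cocycle of $\Gamma$. Therefore
\[ w_\gamma(\xi,\eta)=-2\int_\gamma\langle\xi,\eta\rangle . \]
So the annihilator of $T$ in $H_2(X,\C)$ is the kernel of the linear extension of $\gamma\mapsto w_\gamma$.

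Take finitely many generators of $H_2(X,\Z)$ and a Zariski open set $U\subset R^0$ on which all the corresponding functions $a,b$ are units. The forms $w_\gamma$ have logarithmic poles on a normal crossing compactification of $U$. Such forms inject into $H^2(U,\C)$ by \cite[3.2.13--3.2.14]{De}. For integral $\gamma$, the class of $(2\pi i)^{-2}w_\gamma$ is integral. Hence the annihilator of $T$ is the kernel of a linear map defined over $\Q$. \eop

\section{The main theorem and its proof}

Call $\rho:\Gamma\to G$ {\it nonintegral} if some $\tr\Ad\rho(\gamma)$ is not an algebraic integer. We prove the following complex form of the main theorem.

\begin{theo}\label{complex}
The conclusions of Theorem \ref{main} hold for every Zariski dense, nonrigid and nonintegral representation $\rho:\Gamma\to G$.
\end{theo}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $\rho$ be Zariski dense and nonintegral, and let $h:X'\to Y$ be a factorization. Then $\nu(\rho)\le\dim h(X')$. If equality holds, the pullback of $T(\rho)^{\nu(\rho)}$ is spanned by the class of a general fiber.
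\end{prop}

\pf Replacing $Y$ by a resolution of the Stein factorization and modifying $X'$, we may assume that $h$ is surjective with connected fibers. Put $l=\dim Y$. Let $Z$ be a smooth fiber and $N$ the image of $\pi_1(Z)$ in $\Gamma'=\pi_1(X')$. Then $N$ is finitely generated and normal, and $\rho(N)=1$.

A class in $H^1(X,\g_\rho)$ restricts to a $\Gamma'$-equivariant linear map $N^{\rm ab}\otimes\C\to\g$. If this map is nonzero, it is onto, since $\g$ is irreducible under $\Gamma'$. The eigenvalues of $\Ad\rho(\gamma)$, for $\gamma\in\Gamma'$, are then eigenvalues of integer matrices. As $\Gamma'$ has finite index in $\Gamma$, this contradicts nonintegrality. So every class restricts to zero on $Z$.

By Lemma \ref{restr}, the harmonic one-forms vanish on the tangent spaces of the smooth fibers of $h$. A product of more than $2l$ of their components is thus zero. Since $H^*(X,\C)$ injects into $H^*(X',\C)$, we get $T(\rho)^{l+1}=0$.

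An element of $T(\rho)^l$ is represented on $X'$ by a closed form $\Psi$ which is annihilated by vertical vectors. Over the set $Y^0$ of regular values we therefore have $\Psi=h^*\psi$ for a form $\psi$ of top degree. For a closed form $\varphi$ of complementary degree, Fubini's theorem gives
\[ \int_{X'}\Psi\wedge\varphi=\Big(\int_{Y^0}\psi\Big)\int_Z\varphi . \]
(Taking $\varphi$ to be a power of a K\"ahler form shows that $\psi$ is integrable.) So $[\Psi]$ is a multiple of the class of $Z$. \eop

\subsection{The upper bound}

Let $R$ and $T$ be as in Section 3, and put $k=\max\{l:T^l\neq0\}$.

\begin{lemma}\label{forms}
The space $T^k$ is of type $(k,k)$, and $T$ contains the class of a closed semipositive $(1,1)$-form $\tau$ whose maximal rank is $k$. If $\alpha$ is a spectral form of some $\rho\in R^0$ on an alteration $S$, then $[\alpha]\cdot T^k=0$ in $H^*(S,\C)$.
\end{lemma}

\pf Fix $\rho\in R^0$ and a basis $e_a$ of $W_\rho$. For $x\in X$ let $P_x$ be the span of the $(1,0)$-covectors $a_m,b_m$ attached by Lemma \ref{j} to all the $e_a$. Put
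\[ \tau={\rm Re}\sum_a\kappa(je_a\wedge e_a). \]
This form is closed. By (\ref{pos}) it is semipositive of type $(1,1)$, with rank $\dim P_x$ at $x$. Its class lies in $T$, because $T$ is rational and hence stable under conjugation.

Let $k'=\max_x\dim P_x$. Then $\int\tau^{k'}\wedge\omega^{n-k'}>0$, so $k\ge k'$. All the forms $\kappa(e_a\wedge e_b)$ lie in $\bigwedge^2(P_x\oplus\bar P_x)$, so $k\le k'$. Thus $k=k'$. A product of $k$ of these forms vanishes where $\dim P_x<k$. Elsewhere it lies in the top exterior power of $P_x\oplus\bar P_x$. It therefore has type $(k,k)$, and its wedge product with $P_x$ is zero.

It remains to see that the spectral forms lie in $P_x$. By Lemma \ref{W}, $W_\rho$ contains a form $\theta+D''s$, whose $(1,0)$-part is $\theta+[\theta,s]$. If $v\in T^{1,0}_xX$ is annihilated by $P_x$, we get $\theta(v)=[s,\theta(v)]$. Then all positive powers of ${\rm ad}\,\theta(v)$ have trace zero. So $\theta(v)$ is nilpotent, and the spectral forms vanish on $v$. \eop

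\begin{prop}\label{upper}
Every $\rho\in R$ satisfies $d(\rho)\le k$.
\end{prop}

\pf We may assume $k<n$.

\medskip
{\it Step 1. A map to a torus.} For an alteration $S$ put
\[ H(S)=\{\beta\in H^1(S,\C):\beta\cdot T^k=0\}. \]
By Theorem \ref{rat} and Lemma \ref{forms}, this is a rational Hodge substructure. So there are a quotient $A_S$ of the Albanese torus and a map $a_S:S\to A_S$ whose differential is given by the holomorphic forms in $H(S)$.

For such a form $\beta$, the nonnegative form $i\beta\wedge\bar\beta\wedge\tau^k\wedge\omega_S^{n-k-1}$ has integral zero. Hence $\beta$ vanishes on $\ker\tau$ over the nonempty open set where $\tau$ has rank $k$. Therefore $\dim a_S(S)\le k$.

Choose $S$ with $\dim a_S(S)$ maximal. Let $Z$ be a connected component of a general fiber of $a_S$. It is smooth, of dimension at least $n-k$.

Let $\rho_1\in R^0$, and choose an alteration $q:S'\to S$ carrying the spectral forms of $\rho_1$. We have $q^*H(S)\subset H(S')$. By maximality, $da_{S'}$ and $d(a_S\circ q)$ have the same kernel at a general point. The spectral forms belong to $H(S')$ by Lemma \ref{forms}, so they vanish on this kernel. By continuity, the Higgs field of $\rho_1$ is nilpotent on $\ker da_S$ wherever $da_S$ has maximal rank. In particular it is nilpotent on $Z$.

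\medskip
{\it Step 2. The fibers have trivial monodromy.} Let $N$ be the image of $\pi_1(Z)$ in $\pi_1(S)$, a normal subgroup. For $\gamma\in N$, the regular function $\rho_1\mapsto\tr\Ad\rho_1(\gamma)$ is bounded on $R^0$ by (F3). It is therefore constant.

Suppose that $\rho_1(N)\ne1$ for some $\rho_1\in R^0$. The Zariski closure of $\rho_1(N)$ is normal in $G$, so it equals $G$. For any $\rho_2\in R^0$, the representation $\Ad\rho_2|_N$ has the same character as the irreducible representation $\Ad\rho_1|_N$, so the two are conjugate in $GL(\g)$. In particular $\rho_2(N)$ is nontrivial, hence dense, and the conjugating element normalizes $G$. Thus $\rho_2=\phi\circ\rho_1$ on $N$ for some $\phi\in{\rm Aut}\,G$.

Since $G$ has trivial center, two homomorphisms to $G$ which agree on a normal subgroup with dense image are equal. Apply this first to $N\subset\pi_1(S)$, and then to a normal subgroup of finite index in $\Gamma$ contained in the image of $\pi_1(S)$. We get $\rho_2=\phi\circ\rho_1$ on $\Gamma$. Then $\dim R\le\dim G$, a contradiction. So $N$ is killed by all of $R^0$, and hence by all of $R$.

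\medskip
{\it Step 3. Descent.} This step is standard; compare \cite{Ko,CCE}. Fix $\rho\in R$. By Selberg's lemma, after a finite \'etale covering the image of $\rho$ is torsion free.

Campana \cite{Cam} and Koll\'ar \cite{Ko} construct a meromorphic fibration of $X$ with two properties. The representation $\rho$ has finite image on a general fiber. Conversely, an irreducible subvariety through a very general point is contained in a fiber if $\rho$ has finite image on its normalization. By Step 2, the images of the manifolds $Z$ give such subvarieties. So the base has dimension at most $k$.

Take a holomorphic model $h:X'\to Y$ with $X'$ and $Y$ compact K\"ahler manifolds. Then $\rho$ is trivial on the general fiber, so it descends to the set $Y^0$ of regular values. A small loop around a divisor of $Y\setminus Y^0$ has a power which lifts to the boundary of a disk in $X'$. Its image has finite order, hence is trivial. Therefore $\rho$ descends to $\pi_1(Y)$. \eop

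\noindent{\bf Proof of Theorem \ref{complex}.} As $\rho$ is nonrigid, it lies on a component $R$ as in Section 3. Proposition \ref{upper}, the inclusion $T\subset T(\rho)$, and Proposition \ref{lower} give
\[ d(\rho)\le k\le\nu(\rho)\le d(\rho). \]
Assertion 2) follows from Proposition \ref{lower}. \eop

\noindent{\bf Proof of Theorem \ref{main}.} The representation $\Ad\rho$ is absolutely irreducible, so its image spans ${\rm End}\,\g$. Since the image is unbounded, so is the set of its traces. Hence these traces are not all algebraic integers.

If $\rho$ were rigid, the traces would be algebraic over $\Q$. In residue characteristic zero they would then be bounded. So $\rho$ is nonrigid in all cases.

Finally, $G$ and $\rho$ are defined over a finitely generated subfield of $K$, which embeds in $\C$. Neither the remaining hypotheses nor the conclusions are affected by extension of scalars. So Theorem \ref{complex} applies. \eop

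\section{Invariance of the Shafarevich dimension}

By Step 3 above, $d(\rho)$ is the dimension of the Shafarevich variety of $X$ relative to $\ker\rho$. In this section $\rho$ satisfies the hypotheses of Theorem \ref{main} or of Theorem \ref{complex}.

\begin{corr}
Let $f:X_1\to X$ be a continuous map of nonzero degree between compact K\"ahler manifolds of the same dimension. Then $d(f^*\rho)\ge d(\rho)$, with equality if $f$ is a homotopy equivalence. In a smooth proper family of K\"ahler manifolds over a disk, $d(\rho)$ is the same on all fibers.
\end{corr}

\pf The image of $\pi_1(X_1)$ has finite index in $\Gamma$, so $f^*\rho$ is Zariski dense and nonintegral. The map $f^*$ is injective on cohomology and sends $T(\rho)$ into $T(f^*\rho)$. By Proposition \ref{lower} and the main theorem,
\[ d(f^*\rho)\ge\nu(f^*\rho)\ge\nu(\rho)=d(\rho). \]
For a homotopy equivalence, apply this in both directions. The last assertion follows from Ehresmann's theorem. \eop

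When $\ker\rho$ is finite, the corollary concerns the dimension of the absolute Shafarevich variety.

\begin{corr}
For $l\le d(\rho)$ the map $H^{2l}(\Gamma,\Q)\to H^{2l}(X,\Q)$ is nonzero. In particular, if $H^4(\Gamma,\Q)=0$ then $Y$ can be taken to be a curve. If $d(\rho)=n$, then the fundamental class of $X$ is nonzero in $H_{2n}(\Gamma,\Q)$.
\end{corr}

\pf Since $H^1(X,\g_\rho)=H^1(\Gamma,\g_\rho)$, the nonzero space $T(\rho)^l$ comes from the cohomology of $\Gamma$. \eop

\section{The quasiprojective case: the rank is attained for every split group}

Let $G$ be split of rank $r$ over $K$, with coroot lattice $L$, and put $V=L\otimes\C$. Let $V^0$ be the complement of the hyperplanes $\{\alpha=m\}$, where $\alpha$ is a root and $m\in\Z$. Then $X=V^0/L$ is an affine open subset of the torus $V/L\cong(\C^*)^r$.

\begin{theo}
There is a Zariski dense representation $\rho:\pi_1(X)\to G(K)$ whose pullback by every nonconstant morphism from a smooth connected curve is unbounded. Consequently $\rho$ does not factor through a variety of dimension less than $r$, even after a generically finite base change.
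\end{theo}

In type $A$ the construction is a specialization of the affine Burau representation. For simply laced types, Lie algebras with generators like ours are studied in \cite{DP}.

\medskip
\pf The quotient of $V^0$ by the affine Weyl group has as fundamental group the affine Artin group $B$, with generators $\sigma_0,\dots,\sigma_r$ \cite{Ng}. It contains $\pi_1(X)$ with finite index. The word of a generic path is read from the gallery of alcoves followed by its real part. Crossing a wall $\{\alpha=m\}$ of type $i$ contributes $\sigma_i^{\pm1}$. The sign is that of ${\rm Im}\,\alpha$, when $\alpha$ is chosen so that ${\rm Re}\,\alpha$ increases.

\medskip
{\it Step 1. The representation.} For $1\le i\le r$ let $\phi_i:SL(2)\to G$ correspond to Chevalley generators $e_i,f_i,h_i$. Let $\beta$ be the highest root and $t$ a uniformizer of $K$. Let $\phi_0$ correspond to $e_0=tf_\beta$, $f_0=t^{-1}e_\beta$, $h_0=-h_\beta$. Put
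\[ \rho(\sigma_i)=\phi_i\begin{pmatrix}2&-1\\1&0\end{pmatrix},\qquad 0\le i\le r. \]
Each braid relation can be checked in a simply connected group of rank two, since the corresponding pair of triples satisfies the Serre relations.

Type $A_1\times A_1$ is clear. In $SL(3)$ both sides of the relation equal
\[ \begin{pmatrix}2&-2&1\\2&-1&0\\1&0&0\end{pmatrix}. \]
So the relations hold in all simply laced types. Types $B_2$ and $G_2$ are obtained by folding $A_3$ and $D_4$. One generator becomes the generator $y$ of the central node, and the other becomes the product $x$ of the commuting generators of the outer nodes. The required relations are $(xy)^2=(yx)^2$ and $(xy)^3=(yx)^3$ respectively. They hold because both sides are reduced words for the longest element of the Weyl group.

\medskip
{\it Step 2. Density.} We have $\rho(\sigma_i)=\exp N_i$, where $N_i=h_i-e_i+f_i$ is nilpotent. It suffices to show that the $N_i$ generate $\g$.

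Write $t=s^c$ in $\bar K$, where $c$ is the Coxeter number. Conjugate by the torus element on which all simple roots equal $s$, and divide by $-s$. The $N_i$ become polynomials in $s^{-1}$ with constant terms $f_\beta,e_1,\dots,e_r$. These constant terms generate $\g$, since $f_\beta$ is a lowest weight vector. Generating $\g$ is a Zariski open condition. So $\rho$ is Zariski dense for all but finitely many uniformizers $t$, and we fix such a $t$.

\medskip
{\it Step 3. Curves.} Let $I$ be the standard Iwahori subgroup and $s_i$ the simple affine reflections. Since
\[ \begin{pmatrix}2&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \]
we have $\rho(\sigma_i)\in Is_iI$. So a proper subset of the $\rho(\sigma_i)$ generates a bounded group. Also, the positive word given by a reduced expression of $w$ is sent into $IwI$.

A nonconstant curve in $X$ has a puncture at which it leaves the torus $V/L$. In a local coordinate $u$ there, it has the form
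\[ z(u)=\frac{\lambda}{2\pi i}\log u+g(u),\qquad 0\ne\lambda\in L, \]
with $g$ holomorphic at $0$. For small $\epsilon>0$ put $M=-(\log\epsilon)/2\pi$, and consider
\[ (\varphi,\psi)\longmapsto\varphi\lambda+iM\lambda+g(\epsilon e^{2\pi i\psi}),\qquad\varphi,\psi\in\R/\Z. \]
If $\alpha(\lambda)\ne0$, then ${\rm Im}\,\alpha$ has the sign of $\alpha(\lambda)$ on the image. If $\alpha(\lambda)=0$, then $\alpha$ takes the same values as on the circle $|u|=\epsilon$. So this two-torus lies in $X$. The loop around the puncture is thus the product of the $\varphi$-loop $a$ and the $\psi$-loop $b$, which commute.

The real part of $b$ stays near one point. So $b$ is conjugate to a word in a proper subset of the generators, and $\rho(b)$ generates a bounded group.

After a small translation, the real part of $a^m$ is a generic straight segment, and all its wall crossings are positive. So, up to a fixed conjugation, $a^m$ is a positive reduced word whose length tends to infinity with $m$. Hence $\rho(a)$ generates an unbounded group, and so does $\rho(ab)$. \eop

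\section{The projective case: the bound is attained in every rank}

\begin{theo}
Let $k\ge2$ and $K=\R((t))$. There are a smooth projective variety $X$ of dimension $k$, a $K$-form $G$ of $PGL(2k)$ with ${\rm rank}_KG\le k$, and a Zariski dense unbounded $\rho:\pi_1(X)\to G(K)$ with $d(\rho)=k$.
\end{theo}

We use N.~Katz's middle convolution with several moving points; compare \cite{HN}. Recall that the middle convolution with a nontrivial Kummer character sends an irreducible local system of rank at least two on a punctured line to an irreducible one. It is inverted by convolution with the inverse character (\cite[\S2.9]{Kz}, \cite{DR}).

\medskip
\pf Fix four points $p_1,\dots,p_4\in\C$. A {\it datum} consists of scalars $\mu_1,\dots,\mu_k\neq1$ and matrices $r_1,\dots,r_4\in GL(2)$, where $r_m$ has eigenvalues $1$ and $\lambda_m\ne1$. We require that the $r_m$ generate an irreducible group and that
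\[ r_1r_2r_3r_4\,\mu_1\cdots\mu_k=1 . \]
The data form a variety ${\cal D}$, which maps to the torus $\{\prod\lambda_m\prod\mu_i^2=1\}$. This map is smooth, because the $r_m$ have scalar centralizer. For a nonempty $I\subset\{1,\dots,k\}$ put $\mu_I=\prod_{i\in I}\mu_i$.

Let $U$ be the space of $k$-tuples $x$ of distinct points of $\PP^1\setminus\{p_m\}$. Let $F_x$ be the rank two local system with monodromy $r_m$ at $p_m$ and $\mu_i$ at $x_i$. Let $\iota$ be the inclusion of its domain in $\PP^1$. Then
\[ E_x=H^1(\PP^1,\iota_*F_x) \]
has dimension $4+2k-4=2k$. Since $F_x$ is determined up to an isomorphism which is unique up to a scalar, we get $\rho:\pi_1(U)\to PGL(2k)$.

\medskip
{\it Step 1. Local monodromy.} Compactify $U$ by the fiber $\bar U$ of $\bar M_{0,k+4}\to\bar M_{0,4}$, an iterated blow up of $(\PP^1)^k$. The boundary has normal crossings. Its components are the divisors $D_I$, $|I|\ge2$, where the points $x_i$ with $i\in I$ collide, and the divisors $D_{I,m}$, where they collide with $p_m$. The monodromy around each is the Dehn twist about a disk containing the colliding points.

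Assume that all $\mu_I$ and $\mu_I\lambda_m$ differ from $1$. Then $F_x$ has no cohomology on the boundary of the disk. By Mayer--Vietoris, $E_x$ is the sum of an outer and an inner part. We normalize the twist to be the identity on the outer part.

On the disk, $F_x$ is a sum of two local systems of rank one. On the cohomology of each, the twist acts by the boundary monodromy, for a suitable orientation. For $D_I$ the inner eigenvalue is $\mu_I$. For $D_{I,m}$ the inner eigenvalues are $\mu_I\lambda_m$ and $\mu_I$, with multiplicities $|I|$ and $|I|-1$. So all the twists are semisimple, and those of the $D_{I,m}$ are not scalar.

\medskip
{\it Step 2. Density.} Take a very general datum on a component of ${\cal D}$, and let only $x_1$ move in $\C$. Then $E$ is a middle convolution, so it is irreducible. Its monodromy is generated by the twists of $D_{\{1\},m}$ and $D_{\{1,i\}}$. Each of these generates a dense subgroup of a one-dimensional torus.

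The Zariski closure is therefore connected. Its Lie algebra ${\mathfrak h}$ acts irreducibly and contains an idempotent of rank one, say with image $\ell$ and kernel $H$. This idempotent grades ${\mathfrak h}$, and the subspace $\ell+({\mathfrak h}\cap\Hom(\ell,H))\ell$ is invariant. So ${\mathfrak h}\supset\Hom(\ell,H)$, and dually ${\mathfrak h}\supset\Hom(H,\ell)$. These two spaces generate ${\mathfrak{sl}}(2k)$.

By (F4), there is a dense Zariski open set ${\cal D}'\subset{\cal D}$ on which $\rho$ is Zariski dense and the assumption of Step 1 holds.

\medskip
{\it Step 3. An unbounded unitary point.} Choose complex reflections $r_1,r_2\in U(1,1)$ with hyperbolic product. Put $r_3=r_2^{-1}$ and $r_4=r_1^{-1}$, and choose the $\mu_i$ of modulus one with product $1$. This datum is a smooth real point for the real structure on ${\cal D}$ given by $U(1,1)$ and $U(1)$. Nearby real points are Zariski dense in its component, and they map submersively to the compact torus of eigenvalues. So we can move to a real datum in ${\cal D}'$ for which $r_1r_2$ is still hyperbolic and all $\lambda_m,\mu_i$ are roots of unity.

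The eigenvectors of $r_1r_2$ are isotropic. In an eigenbasis put $g={\rm diag}(t,t^{-1})$, and replace $r_3,r_4$ by their conjugates under $g$. We obtain a datum over $\C((t))$ which is unitary relative to $K$. It lies in ${\cal D}'$, because its specialization at $t=1$ does. A complex reflection has no isotropic eigenvector, so the off-diagonal entries of $r_1$ and $r_3$ are nonzero. Hence $\tr(r_1gr_3g^{-1})$ has a pole, and $F_x$ is unbounded.

Poincar\'e duality gives a nondegenerate skew-Hermitian form on $E_x$. So $\rho$ takes values in its adjoint unitary group $G$, whose rank is the Witt index and is at most $k$.

Suppose that $\rho$ were bounded. On the $x_1$-line the determinant of $E$ has finite order, so $E$ would have an invariant lattice there. The inverse convolution would then produce an invariant lattice for the $r_m$, which is impossible.

\medskip
{\it Step 4. Compactification.} All the twists now have finite order. By \cite[Theorem 17]{Kw} there is a finite surjective map $X\to\bar U$, with $X$ smooth and projective, such that the pullback of each boundary component is divisible by this order. The pullback of $\rho$ extends to $\pi_1(X)$. It is still Zariski dense and unbounded.

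Let $h:X'\to Y$ be a surjective factorization, and suppose $\dim Y<k$. A general fiber has an image of positive dimension in $(\PP^1)^k$, which must meet the ample divisor $\bigcup_i\{x_i=p_1\}$. So some irreducible component $D$ of the preimage in $X'$ of some $D_{I,1}$ dominates $Y$. Consequently $\rho$ is Zariski dense on a resolution of $D$.

On the other hand, the twist of $D_{I,1}$ is central in the fundamental group of a tubular neighborhood of $D_{I,1}$ with the boundary removed. It defines a nontrivial flat automorphism of the $G$-bundle there. Its pullback extends to a neighborhood of $D$ in $X'$, because the flat bundle does. So the monodromy on $D$ has nontrivial centralizer, a contradiction. Thus $d(\rho)=k$. \eop

\section{Final remarks}

Theorem \ref{main} does not cover every case of Theorem \ref{kat}. It omits representations which are rigid and unbounded over a field of positive residue characteristic. Simpson's integrality conjecture \cite{Si92} asserts that there are none. We do not treat coefficient fields of positive characteristic, where harmonic bundles are unavailable.

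The examples of Section 6 have unbounded monodromy at infinity, and the groups of Section 7 are not split. We do not decide whether $d(\rho)$ can equal the absolute rank of $G$ when $X$ is projective, $K$ has characteristic zero, and this rank is at least two.

\end{document}
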